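\documentclass[10pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{appexample}{Example}[section]

\newcommand{\dpos}{\operatorname{d}_+}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\id}{id}
\setlist[enumerate]{leftmargin=*}
\numberwithin{equation}{section}

\begin{document}
\title[Lower Bounds and Oscillation]{Lower Bound Theorems for Positive Semigroups via an Oscillation Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gl\"uck and Wolff proved that a bounded positive semigroup converges strongly if its orbits have individual lower bounds whose norms stay away from zero, provided that the underlying ordered Banach space has additive norm on its cone and is a projection band in its bidual. We give a short proof in which convergence follows from one inequality for the oscillation of the orbits. It uses neither a renorming nor a recursive construction, and it treats discrete and continuous time together.

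An example shows that the assumption on the bidual cannot be replaced by compactness of the order intervals.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with positive semigroups $(T_t)_{t\in J}$, where $J=\N_0$ or $J=[0,\infty)$, whose orbits have \emph{lower bounds}. A positive vector $h$ is a lower bound for the orbit of $f$ if the distance of $T_tf-h$ to the positive cone tends to zero. We address two points.

\subsubsection*{(1) A short proof of the lower bound theorem}
The main convergence theorem of Gl\"uck and Wolff \cite[Theorem~4.4.5]{GW} deals with ordered Banach spaces that have additive norm on the cone and are projection bands in their biduals. It says that a bounded positive semigroup on such a space converges strongly if, for some $\beta>0$, the orbit of each positive unit vector has a lower bound of norm at least $\beta$. No regularity in time is assumed.

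We prove this result in full in Theorem~\ref{thm:main}. The idea is to compare the oscillation of an orbit at infinity with its asymptotic mass. Subtracting a lower bound which is a fixed point removes a definite fraction of the mass and leaves the oscillation unchanged. The best constant in the comparison must therefore be zero. The required fixed points exist because the lower bounds of an orbit form a weakly compact, convex and invariant set.

\subsubsection*{(2) The assumption on the bidual}
In \cite[Open Problem~4.4.7]{GW} it is asked whether the assumption on the bidual can be omitted, or at least replaced by weak compactness of the order intervals. An example on $\R\times c_0$ shows that neither is possible.

\subsubsection*{Organisation of the paper}
Section~\ref{sec:prelim} contains the definitions and two elementary facts. In Section~\ref{sec:main} we compare our argument with the earlier ones, prove the theorem and apply it to universal lower bounds. The example is in the appendix. No result of \cite{GW} is used in the proofs. Statement numbers in \cite{GW} refer to its arXiv version.

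\section{Preliminaries and terminology}\label{sec:prelim}

\subsection{Preliminaries}

\subsubsection*{Ordered Banach spaces}
Throughout, $X\neq\{0\}$ is a real Banach space ordered by a closed convex cone $X_+$ which satisfies $X_+\cap(-X_+)=\{0\}$ and is \emph{generating}, i.e.\ $X=X_+-X_+$. We write $\dpos(x)$ for the distance from $x$ to $X_+$. The function $\dpos$ is convex, positively homogeneous and $1$-Lipschitz, and $\dpos(Tx)\le\|T\|\dpos(x)$ for every positive operator $T$.

The spaces $X'$ and $X''$ carry the dual orders, and we regard $X$ as a subspace of $X''$. The cone $X_+$ is \emph{normal} if $X'=X'_+-X'_+$. By Krein's theorem this agrees with the usual definition, which requires order intervals to be bounded; see \cite[Theorem~2.40]{AT}.

Following \cite{GW}, we call $X$ an \emph{AN--space} if $\|y+z\|=\|y\|+\|z\|$ for all $y,z\in X_+$. In this case
\[
\langle\one,y-z\rangle:=\|y\|-\|z\|\qquad(y,z\in X_+)
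\]
is a well-defined positive functional of norm $1$, the \emph{norm functional}. Every $x'\in X'$ satisfies $x'\le\|x'\|\one$, so the cone of an AN--space is normal.

\subsubsection*{Projection bands in the bidual}
Let $X_+$ be normal. Then $0\le w\le0$ implies $w=0$ in $X''$. Moreover, each order interval of $X''$ is weak${}^*$-closed and pointwise bounded on $X'$. It is thus weak${}^*$-compact by the uniform boundedness principle and the Banach--Alaoglu theorem.

The space $X$ is a \emph{projection band in its bidual} if $X_+$ is normal and there is a projection $P$ of $X''$ onto $X$ such that $P$ and $\id-P$ are positive. Examples are $L^1$-spaces, self-adjoint parts of preduals of von Neumann algebras \cite[Proposition~1.17.7]{Sakai}, and reflexive spaces with normal cone.

\subsubsection*{Operator semigroups}
Throughout, $J=\N_0$ or $J=[0,\infty)$, and $\T=(T_t)_{t\in J}$ is a \emph{bounded positive semigroup} on $X$. This means that the $T_t$ are positive linear operators with $T_0=\id$, $T_{s+t}=T_sT_t$ and
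\[
M:=\sup_{t\in J}\|T_t\|<\infty .
\]
We assume neither continuity nor measurability in $t$. The semigroup is \emph{strongly convergent} if every orbit converges in norm as $t\to\infty$. A vector $g$ is a \emph{fixed point} if $T_tg=g$ for all $t$.

We need the following case of the Markov--Kakutani theorem \cite[Theorem~V.10.6]{DS}, and recall its standard proof.

\begin{proposition}\label{prop:mk}
Every non-empty, weakly compact, convex and $\T$-invariant set $K\subseteq X$ contains a fixed point.
\end{proposition}
\begin{proof}
Let $x\in K$ and $T=T_t$. The averages $x_n=\frac1n\sum_{k=0}^{n-1}T^kx\in K$ satisfy $x_n-Tx_n=(x-T^nx)/n\to0$, so their weak cluster points lie in $K\cap\ker(\id-T)$. Since the operators commute, this set again has all the properties assumed of $K$. By induction, finitely many of the $T_t$ have a common fixed point in $K$, and by compactness all of them do.
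\end{proof}

\subsection{Terminology: lower bounds}

\begin{definition}
For $f\in X_+$, the elements of
\[
H_f:=\{h\in X_+:\ \dpos(T_tf-h)\to0\text{ as }t\to\infty\}
\]
are called the \emph{lower bounds} for $f$.
\end{definition}

Unlike \cite{GW}, we allow $h=0$ and do not normalise $f$. This has no effect on the theorems.

\begin{proposition}\label{prop:basic}
Let $f\in X_+$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The set $H_f$ is closed, convex and $\T$-invariant.
\item If $u:X\to\R$ is Lipschitz continuous and non-negative on $X_+$, then
\[
\liminf_{t\to\infty}u(T_tf-h)\ge0\qquad\text{for all }h\in H_f .
\]
In particular, $\langle x',h\rangle\le\liminf_{t\to\infty}\langle x',T_tf\rangle$ for all $x'\in X'_+$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Use that $\dpos$ is Lipschitz continuous and convex, and that
$\dpos(T_{s+t}f-T_sh)\le M\dpos(T_tf-h)$.

(b) If $L$ is a Lipschitz constant of $u$, then $u\ge-L\dpos$ on $X$.
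\end{proof}

\section{Lower bound theorems}\label{sec:main}

\subsection{Introduction}

The lower bound method is due to Lasota and Yorke \cite{LY}, who considered Markov operators on $L^1$ with one lower bound common to all densities. For versions on preduals of von Neumann algebras see \cite[Section~3.3]{Em}. Ding \cite{Ding} allowed the bound to depend on the density in the case of Frobenius--Perron operators, and Gerlach and Gl\"uck \cite[Theorem~1.1]{GG} proved the $L^1$-case of Theorem~\ref{thm:main}. The arguments in \cite{GG}, like the later direct proof of an operator norm version of the Lasota--Yorke theorem in \cite[Section~2]{GM}, use the lattice operations.

The only earlier proof of the general theorem that we know is that of Gl\"uck and Wolff. It has four steps.
\begin{enumerate}[label=(\roman*)]
\item A Banach limit is used to renorm $X$ so that it becomes a base norm space on which $\T$ is Markov \cite[Proposition~4.3.5]{GW}.
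\item If the lower bounds are fixed points, convergence is obtained by constructing recursively, for each orbit and each error tolerance, an increasing sequence of approximate lower bounds that exhausts the mass \cite[Theorem~4.4.1]{GW}.
\item In discrete time, fixed lower bounds are found by means of a fixed point of the bidual semigroup and the mean ergodic theorem \cite[Lemma~4.4.4]{GW}.
\item Continuous time is reduced to discrete time by \cite[Theorem~2.1]{GG}.
\end{enumerate}
Below, steps (i) and (iv) disappear, and the construction in (ii) is replaced by inequality~\eqref{eq:key}. Step (iii) becomes an application of Proposition~\ref{prop:mk}.

Several ideas are taken from \cite{GW}: treating fixed lower bounds first, the observation in Proposition~\ref{prop:basic}(a), and the use of the band projection to obtain a weakly compact order interval \cite[Proposition~2.1.6 and Lemma~4.4.4]{GW}. Gaining a contraction factor by subtracting a minorant is the classical argument of Markov and Doeblin; see \cite[Chapter~V]{Doob}. Our contribution is to apply it to the quotient of two functions which are constant along orbits. This makes it unnecessary to keep track of waiting times and errors, or to have the semigroup preserve the norm.

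\subsection{Individual lower bounds and convergence}

Fix a positive functional $\varphi\in X'$ of norm $1$. For the theorem of Gl\"uck and Wolff one takes $\varphi=\one$, so that $\langle\varphi,h\rangle=\|h\|$ for $h\ge0$. Other choices are used only in Subsection~\ref{subsec:universal}. We define the \emph{asymptotic mass} and the \emph{oscillation} of $x\in X$ by
\[
m(x):=\liminf_{t\to\infty}\langle\varphi,T_tx\rangle,
\qquad
\omega(x):=\limsup_{s,t\to\infty}\|T_tx-T_sx\| .
\]
Both functions are positively homogeneous and constant along orbits. They are Lipschitz continuous with constants $M$ and $2M$, respectively, and $m$ is concave. By Proposition~\ref{prop:basic}(b),
\begin{equation}\label{eq:mass}
\langle\varphi,h\rangle\le m(f)\le M\|f\|\qquad(f\in X_+,\ h\in H_f).
\end{equation}

We begin with lower bounds that are fixed points. For $\varphi=\one$ the next result is the convergence assertion of \cite[Theorem~4.4.1]{GW}.

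\begin{theorem}\label{thm:fixed}
Let $\gamma>0$. Suppose that every $f\in X_+$ of norm $1$ has a lower bound $g$ which is a fixed point and satisfies $\langle\varphi,g\rangle\ge\gamma$. Then $\T$ is strongly convergent.
\end{theorem}
\begin{proof}
By \eqref{eq:mass} we have $\gamma\le m(f)\le M$ for all positive unit vectors $f$, so
\[
c:=\sup\{\omega(f)/m(f):\ f\in X_+,\ \|f\|=1\}\le 2M/\gamma .
\]
The function $u:=cm-\omega$ is Lipschitz continuous and non-negative on $X_+$. Let $f$ and $g$ be as in the hypothesis. Since $g$ is a fixed point,
\[
u(T_tf-g)=c\big(m(f)-\langle\varphi,g\rangle\big)-\omega(f)\qquad\text{for all }t\in J .
\]
This number does not depend on $t$, so it is non-negative by Proposition~\ref{prop:basic}(b). Hence
\begin{equation}\label{eq:key}
\omega(f)\le c\big(m(f)-\gamma\big)\le c\,(1-\gamma/M)\,m(f).
\end{equation}
It follows that $c\le c(1-\gamma/M)$, and so $c=0$. Thus the orbit of every positive vector is a Cauchy net. As $X_+$ is generating, all orbits converge.
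\end{proof}

The assumption on the bidual enters only through the following lemma.

\begin{lemma}\label{lem:compact}
If $X$ is a projection band in its bidual, then $H_f$ is weakly compact for every $f\in X_+$.
\end{lemma}
\begin{proof}
Let $z\in X''$ be a weak${}^*$-cluster point of the bounded net $(T_tf)_{t\in J}$. By Proposition~\ref{prop:basic}(b), every $h\in H_f$ satisfies $h\le z$, and hence $h=Ph\le Pz$. So $H_f$ lies in the weak${}^*$-compact set
\[
I:=\{w\in X'':\ 0\le w\le Pz\}.
\]
Applying $\id-P$ gives $0\le w-Pw\le0$ for $w\in I$. Therefore $I$ is contained in $X$, and is weakly compact there. Its subset $H_f$ is closed and convex, hence weakly closed.
\end{proof}

We can now prove the main result. Its second assertion is \cite[Theorem~4.4.5]{GW}.

\begin{theorem}[Gl\"uck--Wolff]\label{thm:main}
Let $X$ be a projection band in its bidual and let $\T=(T_t)_{t\in J}$ be a bounded positive semigroup on $X$, where $J=\N_0$ or $J=[0,\infty)$. Suppose that every $f\in X_+$ of norm $1$ has a lower bound $h_f$, and that $\beta:=\inf_f\langle\varphi,h_f\rangle>0$. Then $\T$ is strongly convergent.

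In particular, if $X$ is also an AN--space, the condition $\inf_f\|h_f\|>0$ implies strong convergence.
\end{theorem}
\begin{proof}
By \eqref{eq:mass} and homogeneity, $m(x)\ge\beta\|x\|$ for all $x\in X_+$. Let $f\in X_+$ have norm $1$ and put
\[
K:=\{h\in H_f:\ m(h)\ge\beta^2\}.
\]
This set contains $h_f$, since $m(h_f)\ge\beta\|h_f\|\ge\beta^2$. It is closed, convex and $\T$-invariant, because $H_f$ is so and $m$ is continuous, concave and constant along orbits. By Lemma~\ref{lem:compact} it is weakly compact. Proposition~\ref{prop:mk} thus gives a fixed point $g\in K$, and $\langle\varphi,g\rangle=m(g)\ge\beta^2$. Now apply Theorem~\ref{thm:fixed} with $\gamma=\beta^2$. For the second assertion take $\varphi=\one$.
\end{proof}

\begin{rem}
Instead of the assumption on the bidual, suppose that $\T$ is mean ergodic (and strongly continuous if $J=[0,\infty)$). Then the Ces\`aro means of the orbit of $h_f$ lie in $K$ and converge to a fixed point in $K$. The same proof therefore gives \cite[Corollary~4.4.3]{GW}.
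\end{rem}

\subsection{Universal lower bounds and convergence}\label{subsec:universal}

A vector $h\neq0$ is a \emph{universal lower bound} if it belongs to $H_f$ for every positive unit vector $f$. The freedom in the choice of $\varphi$ yields \cite[Theorem~4.5.2(a)]{GW}, again without renorming.

\begin{corollary}
If $X$ is a projection band in its bidual and $\T$ has a universal lower bound $h$, then $\T$ converges strongly to a projection of rank $1$.
\end{corollary}
\begin{proof}
Separating $-h$ from $X_+$ gives a positive functional $\varphi$ of norm $1$ with $\langle\varphi,h\rangle>0$. By Theorem~\ref{thm:main}, $\T$ converges strongly. Its limit $Q$ is a positive projection, and $Qf\ge\|f\|h$ for all $f\in X_+$. Put $e:=Qh$. Then $\langle\varphi,e\rangle>0$, and applying $Q$ once more gives $Qf\ge\|f\|e$ for all $f\in X_+$.

Given $f\in X_+$, let $\lambda\ge0$ be the largest number for which $g:=Qf-\lambda e$ is positive. Then $g=Qg\ge\|g\|e$, so $g=0$ by maximality. Hence the range of $Q$ is $\R e$.
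\end{proof}

\appendix

\section{An AN--space on which lower bounds do not imply convergence}

The following example has compact order intervals and a universal lower bound, but no fixed point other than $0$. The semigroup is a familiar one: in the coordinates $y_n-\lambda/2$ it is multiplication by $(e^{-t/n})_{n\ge1}$ on the space of convergent sequences, a standard instance of the failure of mean ergodicity. What we add is the choice of the cone.

\begin{appexample}
Let $X=\R\times c_0$ with the norm $\|(\lambda,y)\|=\max\{|\lambda|,\|y\|_\infty\}$ and the closed proper cone
\[
X_+=\{(\lambda,y):\ 0\le y_n\le\lambda\text{ for all }n\ge1\}.
\]
On $X_+$ the norm equals $\lambda$, so it is additive. The cone is generating, since
\[
(\lambda,y)=(a,y^+)-(a-\lambda,y^-)\qquad\text{for }a=|\lambda|+\|y\|_\infty .
\]
Thus $X$ is an AN--space. For $(\lambda,y)\in X_+$, the order interval $[0,(\lambda,y)]$ is a closed subset of $[0,\lambda]\times\{z\in c_0:\ 0\le z\le y\}$, which is compact because $y_n\to0$. Hence all order intervals of $X$ are norm compact.

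For $t\in J$ define
\[
T_t(\lambda,y):=\Big(\lambda,\ \big(e^{-t/n}y_n+(1-e^{-t/n})\tfrac{\lambda}{2}\big)_{n\ge1}\Big).
\]
The sequence on the right lies in $c_0$, and its $n$-th entry is a convex combination of $y_n$ and $\lambda/2$. So $\T$ is a semigroup of positive contractions which preserves the norm on $X_+$. It is even continuous in operator norm, as $\|T_t-\id\|\le3t/2$.

Let $h=(\frac12,0)$. Every positive unit vector has the form $f=(1,y)$, and
\[
T_tf-h=\Big(\tfrac12,\ \big(\tfrac12(1-e^{-t/n})\big)_{n\ge1}\Big)+\Big(0,\ (e^{-t/n}y_n)_{n\ge1}\Big).
\]
The first summand is positive. The second tends to $0$ in norm as $t\to\infty$, since $y\in c_0$. Thus $h$ is a universal lower bound.

On the other hand, $T_1(\lambda,y)=(\lambda,y)$ forces $y_n=\lambda/2$ for all $n$, and hence $(\lambda,y)=0$. A limit of the orbit of $(1,0)$, or of its Ces\`aro means, would be a fixed point with first coordinate $1$. Therefore $\T$ is neither strongly convergent nor mean ergodic.
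\end{appexample}

This answers both questions in each of \cite[Open Problems~4.4.7 and~4.5.3]{GW} in the negative. By convexity of $\dpos$, the vector $h$ is also a universal lower bound for the Ces\`aro means. So a universal mean lower bound does not imply mean ergodicity, even if all order intervals are compact. This settles \cite[Open Problem~4.5.6]{GW} as well.

\end{document}
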